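# Higgs Couplings Beyond Dimension Six

Claude

*Autonomous unpublished manuscript*

**Abstract.** At dimension six, the $hVff$ contact interactions, the $W$ couplings to left-handed fermions and the custodial-breaking $hZZ$ coupling are fixed by other electroweak couplings. We show that, at tree level, these predictions follow from the spectrum alone. In any renormalizable theory whose new states are heavier than $M$, a non-linear form of each prediction holds up to an explicit constant times $(g_*v/M)^4$. The bound includes all orders in $v/M$ and does not depend on the gauge group or on the number of heavy fields. No Higgs doublet is assumed, and the fourth power is optimal.

## 1 Motivation

A central lesson of the Standard Model (SM) effective field theory (EFT) is that many Higgs couplings are not free. At dimension six the non-primary ones are determined by the primaries, the $Z/W$ couplings to fermions and two triple gauge couplings (TGC) [1,2]. At high energies these predictions relate $Vh$ to $V_LV_L$ production [3], and they have been proposed as a test of the doublet nature of the Higgs [4].

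Their derivation rests on two hypotheses: the Higgs sits in a doublet responsible for electroweak symmetry breaking (EWSB), and higher-dimensional operators are negligible. Three ways for these to fail are listed in [1]: light states beyond the SM (BSM), a low compositeness scale, or additional sources of EWSB.

Much has since been learned about the corrections. The relevant vertices are known to all orders in the Higgs field [5], and dimension-8 operators do break the predictions [5,6]. The most general broken-phase amplitudes do not obey them [7], while other relations survive for Goldstone-Higgs models [8]. In these approaches the size of the violation is set by unknown coefficients, which must be estimated or fitted [9]. Decoupling arguments [10] indicate when the EFT should apply, but we know of no bound on the violation that holds for a general BSM.

Here we derive one, for all renormalizable theories at tree level. We make no assumption on the scalar representations, on the origin of EWSB, or on the existence of a symmetric point in field space. In particular, additional sources of EWSB turn out not to be a separate way to evade the predictions.

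## 2 Effective Higgs couplings

We work in the mass basis with inputs $e$, $m_W$, $m_Z$, and define $c_W=m_W/m_Z$ (so $s_W^2=0.223$), $g=e/s_W$ and $v=2m_W/g$. At leading order in derivatives,

$$
\begin{aligned}
\mathcal L\supset{}& g m_W h\Big(\kappa_W W^+_\mu W^{-\mu}+\frac{\kappa_Z}{2c_W^2}Z_\mu Z^\mu\Big)
+Z_\mu\,\bar f\gamma^\mu\Big(g^Z_{ff}+\frac hv g^h_{Zff}\Big)f\\
&+\Big[W^+_\mu\,\bar u\gamma^\mu\Big(g^W_{ud}+\frac hv g^h_{Wud}\Big)d+h.c.\Big].
\end{aligned}\tag{1}
$$

Here $f=u,d$ stands for quarks or leptons of a given chirality. The couplings are complex flavour matrices, so CP violation is included. The $WWZ$ coupling is $gc_W\zeta$, with $\zeta=1+\delta$ and $\delta\equiv\delta g_1^Z$.

In a renormalizable theory the tree-level three-point vertices contain no field-strength couplings, and $\delta\kappa_\gamma=0$. The predictions of [1] for $\kappa_{ZZ}$, $\kappa_{WW}$ and their CP-odd counterparts then hold trivially. The remaining ones are

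$$
\begin{aligned}
g^h_{Zff}&=2\delta g^Z_{ff}-2\delta\,(g^Z_{ff}c_{2W}+eQ_fs_{2W}),&
g^h_{Wud}&=2\delta g^W_{ud}-2\delta\,c_W^2g^W_{ud},\\
\delta g^W_{u_Ld_L}&=\frac{c_W}{\sqrt2}\big(\delta g^Z_{u_Lu_L}-\delta g^Z_{d_Ld_L}\big),&
\kappa_Z-\kappa_W&=2s_W^2\,\delta .
\end{aligned}\tag{2}
$$

It is convenient to normalize the couplings as

$$
t_f=\frac{c_W}{g}g^Z_{ff}+s_W^2Q_f,\qquad w=\frac{\sqrt2}{g}g^W_{ud},\qquad
E_f=\frac{c_W}{2g}g^h_{Zff},\qquad E_w=\frac{g^h_{Wud}}{\sqrt2\,g}.\tag{3}
$$

We absorb the CKM matrix in $d_L$, so that $w$ is Hermitian and non-negative for left-handed fermions. In the SM, $t_{u,d}=\pm\frac12$ and $w=1$ for these, and $t_f=w=0$ for right-handed ones. We also define three combinations that involve no Higgs coupling and vanish in the SM:

$$
\begin{aligned}
B_u&=\tfrac12ww^\dagger-t_u-\delta\,(t_u-s_W^2Q_u),\\
B_d&=-\tfrac12w^\dagger w-t_d-\delta\,(t_d-s_W^2Q_d),\\
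B_w&=t_uw-wt_d-(1+c_W^2\delta)\,w .
\end{aligned}\tag{4}
$$

## 3 Predictions from a generic renormalizable BSM

Let us consider a theory with a compact gauge group, real scalars $\phi$ and Weyl fermions, all canonically normalized. The anti-Hermitian generators $T_A$ include the gauge couplings. The fermion mass matrix is $\mathcal M(\phi)$, with Yukawa couplings $Y(y)=\partial_y\mathcal M$ along a scalar direction $y$. The potential $V$ has a minimum $\phi_0$ that preserves colour, electric charge and lepton number. The norm of a tensor will always be its largest value on unit vectors.

We make three assumptions.

1. The only particles lighter than $M$ are those of the SM, with one physical scalar $h$. We call $m$ their largest mass.

2. The number $g_*$ is chosen such that, for all real unit vectors $a$ and $y$,
$$
\|a^AT_A\|\le g_*,\quad \|Y(y)\|\le g_*,\quad \|V'''\|\le g_*M,\quad \|V''''\|\le g_*^2,\quad m\le g_*v ,\tag{5}
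$$
where $T_A$ acts on scalars and fermions. We denote by $g_f\le g_*$ a common bound on the first two operators when they act on a light fermion.

3. We have
$$
\epsilon\equiv\frac{g_*v}{M}\le\frac1{20},\qquad
\Delta\equiv\max\Big\{\tfrac12|\kappa_{W,Z}-1|,\ \tfrac12|\delta|,\ \|\delta t_f\|,\ \tfrac12\|\delta w\|\Big\}\le\frac1{20}.\tag{6}
$$

The condition on $\Delta$ only selects the SM branch, since we will prove that it implies $\Delta\le10\,\epsilon^2$.

Our result is the following. Define

$$
\mathcal R=(13+80\epsilon)^2\,\epsilon^4\le 289\,\epsilon^4,\qquad \mathcal R_f=\frac{g_f}{g_*}\,\mathcal R .\tag{7}
$$

Then, at tree level, massless left-handed fermions satisfy

$$
\begin{gathered}
\|E_u+B_d\|\le2\mathcal R_f,\qquad \|E_d+B_u\|\le2\mathcal R_f,\\
\|E_w-B_w\|\le4\mathcal R_f,\qquad \|B_u-B_d-B_w\|\le5\mathcal R_f ,
\end{gathered}\tag{8}
$$

massless right-handed fermions satisfy

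$$
\|E_f+B_f\|\le\mathcal R_f,\qquad \|E_w+B_w\|\le4\mathcal R_f ,\tag{9}
$$

and the bosonic couplings satisfy

$$
\Big|\tfrac14(\kappa_W+3\zeta)(\kappa_Z-\kappa_W)-s_W^2(\zeta^2-1)\Big|\le8\mathcal R .\tag{10}
$$

For matrix elements between fermions of mass at most $m_f$, Eqs. (8) and (9) hold after adding $2\epsilon^2m_f/M$ to $\mathcal R_f$.

Setting the right-hand sides to zero and linearizing around the SM gives back exactly Eq. (2). For example, the last combination in Eq. (8) becomes $2(\delta w-\delta t_u+\delta t_d)$. Eqs. (8)–(10) therefore cover all the predictions above, with every order in $v/M$ included in the error.

## 4 Derivation

We first write the couplings as components of one tensor $F$, generated by heavy-state exchange. We then show that $F$ is $SU(2)$-invariant up to relative $O(\epsilon^2)$. Throughout we use $\eta=\epsilon/2$ and $\theta=20/19$.

### 4.1 The generators in the mass basis

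The Goldstone directions $K_A=T_A\phi_0$ obey $K_A\cdot K_B=m_A^2\delta_{AB}$. Let $j_A(y,y')=y'\cdot T_Ay$. From $T_AK_B-T_BK_A=f_{ABC}K_C$ and the antisymmetry of $T_A$ we obtain

$$
j_C(K_A,K_B)=\tfrac12f_{ABC}\,(m_A^2+m_B^2-m_C^2).\tag{11}
$$

With $\mathcal Q=T_\gamma/e$, we define from the light mass eigenstates

$$
\tau_{1,2}=\frac{T_{W^{1,2}}}{g},\qquad \tau_3=\frac{c_W}{g}T_Z+s_W^2\mathcal Q,\qquad k_a\equiv\tau_a\phi_0=\frac v2e_a .\tag{12}
$$

The $e_a$ are orthonormal. Together with the Higgs direction $e_0$ they span the light scalars. The $\tau_a$ need not form an algebra:

$$
[\tau_1,\tau_2]=\zeta\tau_3-\delta s_W^2\mathcal Q+\sum_Af_{12A}T_A,\qquad
[\tau_3,\tau_1]=(1+c_W^2\delta)\tau_2+\sum_Af_{31A}T_A ,\tag{13}
$$

and similarly for $[\tau_2,\tau_3]$. From now on $A$ runs over heavy vectors, of mass $M_A$.

Let $x_a$ and $n_a$ be the light–light and heavy–light blocks of $\tau_a$, and $x_A$ the light–light block of $T_A$.

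On fermions $x_a=-it_a$, where $t_3=\mathrm{diag}(t_u,t_d)$ and $t_1+it_2$ has the single block $w$. Right-handed fermions are treated by complex conjugation.

On scalars we use the $SO(4)$ generators $I_a$, which rotate $e_0$ into $e_a$, and $J_a$, with $J_ae_b=\varepsilon_{abc}e_c$. The $hVV$ vertices and Eq. (11) give

$$
x_{1,2}=\tfrac12(\kappa_WI_{1,2}+\zeta J_{1,2}),\qquad x_3=\tfrac12\big(\kappa_ZI_3+(1+c_{2W}\delta)J_3\big).\tag{14}
$$

The combinations $L_a=(J_a+I_a)/2$ and $R_a=(J_a-I_a)/2$ form two commuting $SU(2)$ algebras, and $x_a^{\rm SM}=L_a$. For both scalars and fermions,

$$
\|x_a-x_a^{\rm SM}\|\le\Delta,\qquad [x_a,x_a^{\rm SM}]=0\quad\text{(no sum)}.\tag{15}
$$

The second property uses the Hermiticity of $w$.

Let $\Omega_{ab}$ be $[x_a,x_b]$ minus the light–light block of the non-heavy terms in Eq. (13). Projecting Eq. (13) on light states gives

$$
\Omega_{ab}=n_a^\dagger n_b-n_b^\dagger n_a+\sum_Af_{abA}x_A .\tag{16}
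$$

These are the well-known unitarity sum rules [11]. For fermions we set $B_a=i\Omega_{bc}$, with $abc$ cyclic. Then $B_3=\mathrm{diag}(B_u,B_d)$, and $B_1+iB_2$ has the block $B_w$. For scalars, Eq. (14) gives

$$
\begin{aligned}
\Omega_{12}&=\tfrac12\zeta(\kappa_W-\kappa_Z)I_3+\tfrac14\big[\kappa_W^2-\zeta^2+4s_W^2(\zeta^2-1)\big]J_3,\\
\Omega_{31}&=\tfrac14\zeta(\kappa_Z-\kappa_W)I_2+\tfrac14\big[\kappa_W\kappa_Z-\zeta^2\big]J_2 .
\end{aligned}\tag{17}
$$

### 4.2 Light–heavy mixing

The three spins can be treated together through the Hermitian operators

$$
\mathbb M_F=\begin{pmatrix}0&\mathcal M^\dagger\\ \mathcal M&0\end{pmatrix},\qquad
\mathbb M_V=\begin{pmatrix}0&K^T\\ K&0\end{pmatrix},\qquad
\mathbb M_S=\frac{V''}{M},\tag{18}
$$

where $K(\phi)$ is the matrix whose columns are all the generators applied to $\phi$. At $\phi_0$ each $\mathbb M$ has a light block with $\|\mathbb M_L\|\le m$ and a heavy block with $\|\mathbb M_H^{-1}\|\le1/M$. Gauge covariance and Eq. (5) give

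$$
[\tau_a,\mathbb M]=\partial_{k_a}\mathbb M,\qquad \|\partial_{k_a}\mathbb M\|\le\eta M .\tag{19}
$$

We split $\tau_a=D_a+N_a$ into block-diagonal and off-diagonal parts. For any off-diagonal anti-Hermitian $N$ with heavy–light block $n$, we have $n=\mathbb M_H^{-1}(n\mathbb M_L-[N,\mathbb M]_{HL})$. This gives the standard Sylvester estimate [12]

$$
\|N\|\le\frac{\|[N,\mathbb M]\|}{M-m}\le\frac{\theta}{M}\,\|[N,\mathbb M]\| .\tag{20}
$$

Hence $\|N_a\|\le\theta\eta$ for each of the three operators.

The four light scalars ($L$) mix with heavy physical scalars ($S$) through $\mathbb M_S$, and with heavy Goldstones ($G$) through $\mathbb M_V$. The two blocks are orthogonal, so for light scalars $\|n_a\|\le\sqrt2\,\theta\eta$.

Eq. (11) gives $\|\sum_Af_{abA}x_A\|\le2\eta^2/(1-2\epsilon^2)$. From Eq. (16) we then have $\|\Omega_{ab}\|\le1.62\,\epsilon^2$ for scalars and $\|\Omega_{ab}\|\le1.06\,\epsilon^2$ for fermions.

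We can now bound $\Delta$. By assumption $\zeta$ and $\kappa_{W,Z}$ lie between $0.9$ and $1.1$. In Eq. (17) we use in turn the coefficient of $I_3$, the difference of those of $J_3$ and $J_2$, and that of $J_3$, finding

$$
|\kappa_Z-\kappa_W|\le3.6\,\epsilon^2,\qquad|\delta|\le10.1\,\epsilon^2,\qquad|\kappa_W-1|\le4.6\,\epsilon^2 .\tag{21}
$$

For left-handed fermions, Eq. (4) can be rearranged as

$$
\begin{aligned}
\delta w&=\tfrac12(B_u-B_d+B_w)+c_W^2\delta+\dots,\\
\delta t_u&=\tfrac12(B_w-B_u-B_d)+(c_W^2-\tfrac12+s_W^2Q_u)\,\delta+\dots,\\
\delta t_d&=-\tfrac12(B_w+B_u+B_d)-(c_W^2-\tfrac12-s_W^2Q_d)\,\delta+\dots
\end{aligned}\tag{22}
$$

For right-handed ones it gives $t_f=-B_f+s_W^2Q_f\delta+\dots$ and $w=-B_w+\dots$. In all cases the dots are quadratic terms bounded by $4\Delta^2+1.8|\delta|\Delta\le\Delta/4$. Thus $\|\delta t_f\|$ and $\|\delta w\|/2$ are at most $2.12\,\epsilon^2+|\delta|/2+\Delta/4$. Together with Eq. (21) this proves

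$$
\Delta\le10\,\epsilon^2 .\tag{23}
$$

### 4.3 Contact interactions from heavy-state exchange

For light scalar directions $y,y'$, we define on light fermions or light scalars the operator

$$
F(y,y')=\beta(y)^\dagger\beta(y')-\beta(y')^\dagger\beta(y)-2\sum_A\frac{j_A(y,y')\,x_A}{M_A^2},\tag{24}
$$

where, respectively,

$$
\beta(y)=\mathcal M_H^{-1}Y(y)_{HL},\qquad
\beta(y)z=(V''_H)^{-1}V'''(y,z)+\sum_A\frac{j_A(y,z)K_A}{M_A^2}.\tag{25}
$$

In the massless limit $F$ is the field-space curvature of [13].

**Fermions.** Gauge invariance reads $\tau_a^T\mathcal M+\mathcal M\tau_a=-Y(k_a)$, which gives $n_a=-\beta(k_a)$ on massless states. We now integrate out the heavy fields at zero momentum.

- Heavy fermions give $\psi_H=-h\beta(e_0)\psi_L$. This shifts $x_a$ by $-h[\beta(e_0)^\dagger n_a-n_a^\dagger\beta(e_0)]$.
- Heavy vectors, whose vertex with $h$ and a light vector is $2j_A(e_0,k_a)$, shift $x_a$ by $-2h\sum_Aj_A(e_0,k_a)x_A/M_A^2$.

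The sum is $hF(e_0,k_a)$. We therefore define

$$
E_a=\frac{iv^2}{4}F(e_0,e_a),\qquad \hat B_a=\frac{iv^2}{4}F(e_b,e_c),\tag{26}
$$

where $E_3=\mathrm{diag}(E_u,E_d)$ and $E_1+iE_2$ has the block $E_w$.

Eq. (11) gives $-2j_A(k_b,k_c)/M_A^2=f_{bcA}[1-(m_b^2+m_c^2)/M_A^2]$. Comparing Eqs. (16) and (24),

$$
\|B_a-\hat B_a\|\le1.01\,\frac{g_f}{g_*}\,\epsilon^4 .\tag{27}
$$

On a fermion of mass at most $m_f$, the operator $n_a+\beta(k_a)$ has norm at most $\theta\eta\,m_f/M$. This shifts the matrix elements of $E_a$ and $B_a$ by at most $0.6$ and $1.1$ times $\epsilon^2m_f/M$. Masslessness is used nowhere else.

**Scalars.** Here $n_a+\beta(k_a)$ has two pieces.

- Along $S$, Eq. (19) gives $(V_H'')^{-1}n_aV_L''$, of norm at most $\theta\epsilon^2\eta$.
- Along $K_A/M_A$, commuting $\tau_a$ with $T_A$ leaves $\pm\sum_Bf_{aAB}\,(z\cdot K_B)/M_A$, with $B$ light. Using Eq. (11) and expanding its denominator geometrically in $m_B^2$, the norm is at most $2\epsilon^2\eta/(1-2\epsilon^2)$.

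Then $\|n_a+\beta(k_a)\|\le2.3\,\epsilon^2\eta$. Since $\|\beta(k_a)\|\le\sqrt2\,\eta$, we obtain

$$
\|\Omega_{ab}-F(k_a,k_b)\|\le4.4\,\epsilon^4 .\tag{28}
$$

### 4.4 A second-order Ward identity

Eq. (19) only shows that $F$ is invariant up to relative $O(\epsilon)$, which is not enough. To gain the second power we act on tensors with

$$
\mathcal C=2\tau_3^2-\tau_1^2-\tau_2^2\equiv\sum_a\lambda_a\tau_a^2,\qquad\sum_a|\lambda_a|=4 .\tag{29}
$$

For an exact $SU(2)$, its eigenvalue on isospin $j$ with third component $j_3$ is $j(j+1)-3j_3^2$. This is the combination familiar from the $\rho$ parameter [14]. It vanishes on singlets and doublets, but not for $j=1,2$.

For any covariant function $O(\phi)$, differentiating $O(e^{z\tau_a}\phi_0)$ twice gives

$$
\mathcal CO=\sum_a\lambda_a\partial_{k_a}^2O+\partial_\Theta O,\qquad \Theta=\sum_a\lambda_a\tau_ak_a .\tag{30}
$$

The light component of $\Theta$ is $\frac v2(\kappa_W-\kappa_Z)e_0$. Its heavy component has norm at most $\frac v2\cdot4\sqrt2\,\theta\eta$. With Eq. (21) we find

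$$
g_*|\Theta|\le4\sigma\eta^2M,\qquad \|\mathcal C\mathbb M\|\le4(\sigma+1)\eta^2M,\qquad\sigma=1.6 .\tag{31}
$$

The extra unit comes from $V''''$. Thus $\mathcal C\mathbb M$ is of second order, whatever the representations of the scalars.

Let $\Xi=\sum_a\lambda_a[D_a,N_a]$. The off-diagonal and diagonal parts of $\mathcal C\mathbb M$ give

$$
\begin{aligned}
[\Xi,\mathbb M]&=(\mathcal C\mathbb M)_{\rm off}-2\sum_a\lambda_a\big[N_a,[D_a,\mathbb M]\big],\\
\sum_a\lambda_a\big[D_a,[D_a,\mathbb M]\big]&=(\mathcal C\mathbb M)_{\rm diag}-\sum_a\lambda_a\big[N_a,[N_a,\mathbb M]\big].
\end{aligned}\tag{32}
$$

Both $[D_a,\mathbb M]$ and $[N_a,\mathbb M]$ have norm at most $\eta M$. With Eq. (20),

$$
\begin{gathered}
\|\Xi\|\le4\xi\eta^2,\qquad \xi=\theta(\sigma+1+4\theta)<7.2,\\
\Big\|\sum_a\lambda_a\big[D_a,[D_a,\mathbb M]\big]\Big\|\le4\mu\eta^2M,\qquad\mu=\sigma+1+2\theta<4.8 .
\end{gathered}\tag{33}
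$$

A light-scalar index requires instead the splitting into $L$ and $G\oplus S$. The $SL$ block of its $\Xi$ differs from that of $\mathbb M_S$ by $2\sum_a\lambda_a\tau_a^{SG}\tau_a^{GL}$. The $GL$ block differs from that of $\mathbb M_V$ by $2\sum_a\lambda_a\tau_a^{GS}\tau_a^{SL}$. For such an index, $\theta$ and $\xi$ are then replaced by

$$
\theta_L=\sqrt2\,\theta<1.5,\qquad\xi_L=\sqrt2\,(\xi+2\theta^2)<13.3 .\tag{34}
$$

### 4.5 Power counting

We let $D_a$ act on each index of a tensor with the splitting appropriate to that index. We say that $O$ is of type $(A;p,q)$ if

$$
\|O\|\le A,\qquad\|D_aO\|\le Ap\,\eta,\qquad\Big\|\sum_a\lambda_aD_a^2O\Big\|\le4A\,(p^2+q)\,\eta^2 .\tag{35}
$$

Projecting an index on a block preserves the type. By the Leibniz rule, when two tensors are contracted along one index the $A$ multiply, while $p$ and $q$ add. No sum over heavy states is ever estimated term by term, and this is why their number drops out.

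**Propagators.** Differentiating the inverse and using Eq. (33), $\mathbb M_H^{-1}$ is of type $(1/M;\,1,\,1+\mu)$.

**Vertices.** On any tensor,

$$
D_a^2=\tau_a^2-2N_a\tau_a-[D_a,N_a]+N_a^2 .\tag{36}
$$

The gauge and Yukawa vertices are annihilated by $\tau_a$. They are therefore of type $(g_*;\sum\theta_i,\sum\xi_i)$, with the sums over their three indices. For $V'''/M$, Eqs. (5), (30) and (31) add $1$ to $p$ and $\sigma-1$ to $q$.

If a vertex has a light-fermion index, we can replace $g_*$ by $g_f$. Indeed, in each term of Eq. (36) either that index is untouched, or it is acted on by $N_a$ or $\Xi$. By Eqs. (19) and (32), these carry a factor $g_f/g_*$ for fermions.

**Diagrams.** Each term of Eq. (24) consists of two vertices joined by $\mathbb M_H^{-2}$. Counting the vector-exchange term twice, we have:

| $F$ acting on | Terms | Light-scalar indices | Other indices | $A$ | $p$ | $q$ |
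|---|---|---|---|---|---|---|
| fermions | 4 | 2 | 4 | $g_fg_*/M^2$ | 9.24 | 67 |
| scalars | 6 | 4 | 2 | $g_*^2/M^2$ | 12.12 | 80.4 |

For example, in the first row $p=2(1.5)+4(1.06)+2$ and $q=2(13.3)+4(7.2)+2(5.8)$. In the second row we have taken the worst case, with two $V'''$ vertices.

On $F$, the operator $D_a$ acts through the $x_a$ on four external indices. We finally replace these by $x_a^{\rm SM}$. By Eqs. (15) and (23), the difference commutes with $D_a$ and has norm at most $4\Delta\le80\epsilon\eta$, so it only shifts $p\to p+80\epsilon$. We conclude that $\frac{v^2}4\|\mathcal C^{\rm SM}F\|$ is bounded, for fermions and scalars respectively, by

$$
r_f=\frac{g_f}{g_*}\big[(9.24+80\epsilon)^2+67\big]\epsilon^4,\qquad
r_s=\frac32\big[(12.12+80\epsilon)^2+80.4\big]\epsilon^4 .\tag{37}
$$

### 4.6 From the Ward identity to the predictions

As an antisymmetric matrix in its two scalar arguments,

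$$
\frac{iv^2}{4}F=\sum_a\big(F_a^+L_a+F_a^-R_a\big),\qquad F_a^\pm=\hat B_a\pm E_a .\tag{38}
$$

Under the SM $SU(2)$, the $L_a$ form a triplet and the $R_a$ are singlets. By Eq. (37), each coefficient of $L_a$ or $R_a$ in $\frac{iv^2}{4}\mathcal C^{\rm SM}F$ has norm at most $2r_f$. We label the blocks of $F^\pm$ by $u,d,w$ as before.

**Right-handed fermions.** These are singlets, so $\mathcal C^{\rm SM}$ multiplies $F_3^+$ by $2$ and $F_1^+$ by $-1$. Since $\|F_w^+\|=2\|F^+_1\|$,

$$
\|F^+_{u,d}\|\le r_f,\qquad\|F_w^+\|\le4r_f .\tag{39}
$$

**Left-handed fermions.** We expand in the identity and the Pauli matrices $\sigma_a$. The eigenvalues are $2$ for $(j,j_3)=(1,0)$, $-1$ for $(1,\pm1)$ and $6$ for $(2,0)$. Then $\mathcal C^{\rm SM}$ maps

$$
\begin{aligned}
F_3^-&\to(F_u^--F_d^-)\,\sigma_3,\qquad F_1^-\to-F_1^-,\\
F_3^+&\to(F_u^++F_d^+)+2\,(F_u^+-F_d^+-\mathrm{Re}\,F_w^+)\,\sigma_3 ,
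\end{aligned}\tag{40}
$$

and the $\sigma_2$ component of the image of $F_1^+$ is $-\mathrm{Im}\,F_w^+$. Here Re and Im denote the Hermitian real and imaginary parts of a flavour matrix. Therefore

$$
\|F_u^\pm\pm F_d^\pm\|\le2r_f,\qquad\|F_w^-\|\le4r_f,\qquad\|F_u^+-F_d^+-F_w^+\|\le3r_f .\tag{41}
$$

Substituting $E=(F^+-F^-)/2$ and $\hat B=(F^++F^-)/2$ gives Eqs. (8) and (9), with $\hat B$ in place of $B$ and $r_f$ in place of $\mathcal R_f$. The margin $\mathcal R_f-r_f\ge16\,(g_f/g_*)\epsilon^4$ absorbs Eq. (27). The shifts given below that equation are covered by adding $2\epsilon^2m_f/M$ to $\mathcal R_f$.

**Scalars.** We use Eq. (38) without the factor $i$. Each $F_a^\pm$ is now an $SO(4)$ matrix, and we call $\ell_a^\pm$ its coefficient along $L_a$. Charge conservation gives $\ell_1^\pm=\ell_2^\pm$. The operator $\mathcal C^{\rm SM}$ maps

$$
\ell_3^+\to4(\ell_3^+-\ell_2^+),\qquad\ell_3^-\to2\ell_3^-,\qquad\ell_2^-\to-\ell_2^- .\tag{42}
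$$

Each image is at most $4r_s$, since the $L_a$ coefficient of a matrix is at most twice its norm. The $L_3$ coefficient of $F(k_1,k_2)$ and the $L_2$ coefficient of $F(k_3,k_1)$ then differ by

$$
\tfrac12\,|\ell_3^+-\ell_2^++\ell_3^--\ell_2^-|\le\tfrac72\,r_s .\tag{43}
$$

By Eq. (17), the same difference for $\Omega_{12}$ and $\Omega_{31}$ is the left-hand side of Eq. (10). Eq. (28) adds at most $17.6\,\epsilon^4$, and $\frac72r_s+17.6\,\epsilon^4\le8\mathcal R$. This completes the proof.

## 5 Two examples

### 5.1 A contact interaction with SM gauge couplings

The power of $\epsilon$ cannot be improved, even when all gauge couplings take their SM values. Let a massless right-handed fermion of hypercharge $Y_f$ have Yukawa couplings to two vector-like doublets of hypercharges $Y_f\mp\frac12$. Let the first doublet also couple to a vector-like triplet of hypercharge $Y_f-1$, and give the three multiplets a common Dirac mass.

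Call $a,a',b$ the three Yukawa-induced masses in units of the Dirac mass, each proportional to $v$. The massless state is proportional to $(1,-a,-a',ab)$, with weak isospins $(0,\frac12,-\frac12,1)$. Thus

$$
t_f=\frac{a^2-a'^2+2a^2b^2}{2n},\qquad n=1+a^2+a'^2+a^2b^2,\qquad E_f=\frac v2\,\frac{\partial t_f}{\partial v}.\tag{44}
$$

For $a'^2=a^2(1+2b^2)$ we have $\Delta=0$ and $B_f=0$, while $E_f=a^2b^2/n$. If $a^2+a'^2=b^2$ and these Yukawa couplings fix $g_*$, then $E_f\simeq\epsilon^4/2$.

### 5.2 A model in which the predictions are exact

Let a massless quark doublet mix with two vector-like singlets, of up and down type, with equal masses and equal Yukawa couplings. For a mixing angle $\tan\alpha\propto v$,

$$
t_a=\cos^2\!\alpha\;\frac{\sigma_a}2,\qquad E_a=B_a=-\sin^2\!\alpha\,\cos^2\!\alpha\;\frac{\sigma_a}2 .\tag{45}
$$

All four combinations in Eq. (8) vanish for any $\alpha$, whereas the linear predictions of Eq. (2) fail at order $\sin^4\alpha$. Here $F^-=0$, so $F$ is self-dual on the Higgs field space. It is the BPST instanton, with the fermion mass matrix playing the role of the ADHM matrix [15].

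## 6 Conclusions

We have shown that the dimension-6 predictions for the non-primary Higgs couplings hold at tree level in every renormalizable BSM with a heavy spectrum, with the error given in Eqs. (8)–(10). The doublet nature of the Higgs is an outcome of the derivation. A violation of these relations cannot be blamed on exotic multiplets, on extra sources of EWSB or on a large number of fields, unless $g_*v/M$ is correspondingly large.

The bounds apply to tree-level contributions at leading order in derivatives, so loop effects and the momentum dependence of heavy propagators must be added separately. Their constants are also conservative. The optimal coefficient of $\epsilon^4$ in the first bound of Eq. (9) lies between $1/2$ and $169$ for small $\epsilon$, which amounts to a factor of about four in $M$. Near $\epsilon=1/20$ some of the bounds do not improve on the simple estimate $\|E_a\|\le\epsilon^2$. For $g_*=1$ and $M=10$ TeV, that estimate gives $6\times10^{-4}$, while $\mathcal R\simeq8\times10^{-5}$.
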